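\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{dfn}{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\blup}{blup}
\DeclareMathOperator{\hblup}{\mathcal{H}blup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
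\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Hausdorff and smooth blow-up groupoids of singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohsen desingularised the holonomy groupoid of a singular foliation by a locally compact groupoid which is in general neither Hausdorff nor smooth. We show that every singular foliation has a smallest Hausdorff desingularisation, and that every locally analytic one has a canonical desingularisation by a Lie groupoid. The two properties cannot always be combined: all real analytic foliations with $d$-dimensional regular leaves admit a Hausdorff Lie desingularisation if and only if $d\leq 1$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $M$ be a smooth manifold. As in \cite{AS09}, a singular foliation is a locally finitely generated $C^\infty(M)$-module $\cF$ of compactly supported vector fields with $[\cF,\cF]\subseteq\cF$. Its leaves are the orbits of the group generated by the flows of its elements. Their dimension is locally constant on an open dense set $M_{\reg}$, the set of regular points.

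Androulidakis and Skandalis \cite{AS09} attach to $\cF$ a holonomy groupoid $\cH=\cH(\cF)\rightrightarrows M$ and a $C^*$-algebra $C^*\cF$. When $\cF$ is locally free, $\cH$ is the Lie groupoid of Debord \cite{Deb01}. In general it is not even locally Hausdorff. Debord and Skandalis \cite[Section 5.2]{DS19} asked how generally, and how canonically, one can blow up singular leaves so as to obtain a Lie groupoid, and how the $C^*$-algebras are then related. The main theorem of Mohsen \cite{Moh21} gives, for every $\cF$, a proper map $\blup(\cF)\to M$, a locally compact continuous family groupoid $\hblup(\cF)\rightrightarrows\blup(\cF)$ with Lie algebroid $T\cF$, and a $*$-homomorphism $C^*\cF\to C^*\hblup(\cF)$. The space $\blup(\cF)$ has since been studied as a Nash blow-up, see \cite{Lou25,Lou26,LLR24}. It is often singular, and $\hblup(\cF)$ is only locally Hausdorff.

We study how far these two defects can be removed. The following example shows what is involved.

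\begin{ex}
Let $M=\R^2\times\T^2$, with coordinates $(b,c)\in\R^2$ and $(\theta_1,\theta_2)\in\T^2=\R^2/\Z^2$. Let $\cF$ be generated by
$$X_1=\partial_{\theta_1}+b\,\partial_{\theta_2},\qquad X_2=c\,\partial_{\theta_2}.$$
This module is locally free, so $\blup(\cF)=M$ and $\hblup(\cF)=\cH$. The $s$-fibres of $\cH$ are $\R^2$ when $c=0$, and $\R^2/\Lambda_{b,c}$ when $c\neq0$, where
$$\Lambda_{b,c}=\Big\{\Big(n,\frac{m-nb}{c}\Big):n,m\in\Z\Big\}.$$
Let $(b,c)\to(b_0,0)$. If $b_0$ is irrational, then $\Lambda_{b,c}$ tends to $\{0\}$. If $b_0=m/n$ in lowest terms, the possible limits are $\{0\}$ and the groups $\Z\cdot(n,u)$ with $u\in\R$. Hence $\cH$ is not Hausdorff. We make it Hausdorff by taking the limit groups as objects and their cosets as arrows. This blows up the $(b,c)$-plane at \emph{every} rational point of the line $c=0$.
\end{ex}

Let $M_0\subseteq M_{\reg}$ be the union of the regular leaves without holonomy. It is residual in $M$ by \cite{EMT77}. For a leaf $L\subseteq M_0$, let $\lambda_L$ be the natural representation of $C^*\cF$ on $L^2(L)$. As in \cite{Pat00}, $C^{\infty,0}$ means smooth along the fibres, with all derivatives along the fibres jointly continuous.

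\begin{dfn}
A \emph{desingularisation} of $\cF$ consists of a second countable continuous family groupoid $G\rightrightarrows Y$, with connected $s$-fibres and $Y$ locally compact Hausdorff, and a proper continuous surjection $p:Y\to M$. We require that $j=p\circ r$ be $C^{\infty,0}$ with respect to $s$ and that:
\begin{enumerate}
\item[(D1)] every $X\in\cF$ is $j$-related to a $C^{\infty,0}$ vector field $X^G$ tangent to the $s$-fibres, and these vector fields span the tangent spaces of the $s$-fibres;
\item[(D2)] the set $Y_0$ of $y\in p^{-1}(M_0)$ such that $j:G_y\to M$ is an injective immersion is dense in $Y$.
\end{enumerate}
It is \emph{Hausdorff} if $G$ is Hausdorff. It is \emph{Lie} if $G$ is a Lie groupoid, possibly non-Hausdorff and possibly with corners, and $p$ and the $X^G$ are smooth.
\end{dfn}

Condition (D2) says that the generic $s$-fibres are the generic leaves. We do not ask $p$ to be generically injective, which strengthens the universal property and the negative results below.

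\begin{thmx}\label{thm:A}
Every singular foliation $\cF$ has a canonical Hausdorff desingularisation $\cG\rightrightarrows\cB$, $\pi:\cB\to M$, with the following properties.
\begin{enumerate}
\item The space $\cG$ is metrizable. The set $\pi^{-1}(M_0)$ is dense in $\cB$, and $\pi$ maps it homeomorphically onto $M_0$.
\item The map $\pi$ factors through a proper surjection $\cB\to\blup(\cF)$, and the Lie algebroid of $\cG$ is the pullback of $T\cF$.
\item If $G\rightrightarrows Y$ is any Hausdorff desingularisation, there is a unique continuous morphism $G\to\cG$ commuting with the maps $j$. It is proper and surjective on objects, and a diffeomorphism on each $s$-fibre.
\item For every such $G$, in particular for $\cG$, there is a $*$-homomorphism $\Phi:C^*\cF\to C^*G$ such that $\Phi(C^*\cF)\,C_0(Y)$ spans a dense subspace, and
$$\|\Phi(a)\|_{C^*_rG}=\sup_{L\subseteq M_0}\|\lambda_L(a)\|.$$
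Thus the kernel of $C^*\cF\to C^*_rG$ is $\bigcap_{L\subseteq M_0}\ker\lambda_L$.
\end{enumerate}
\end{thmx}

Mohsen's blow-up is injective over an open dense set, while ours is only injective over a residual set. For Hausdorff groupoids this is unavoidable, see Remark \ref{rem:residual}.

We call $\cF$ \emph{locally analytic} if every point has a smooth chart in which $\cF$ is generated by finitely many real analytic vector fields. The changes of charts need not be analytic. We call $\cF$ \emph{real analytic} if these charts can be taken from one analytic atlas.

\begin{thmx}\label{thm:B}
Let $\cF$ be locally analytic. There is a smooth manifold $N$ and a proper smooth surjection $p:N\to M$ with the following properties.
\begin{enumerate}
\item Over each relatively compact open set, $p$ is a finite composition of blow-ups along closed submanifolds which are unions of leaves. It is a diffeomorphism over the open set where $\cF$ is locally free.
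\item The construction is canonical: every smooth isomorphism between open subsets of locally analytic foliated manifolds lifts.
\item The elements of $\cF$ lift to $N$ and generate a locally free foliation $\cF_N$. The groupoid $\cH(\cF_N)$ is a Lie desingularisation of $\cF$.
\item There is a $*$-homomorphism $\Phi:C^*\cF\to C^*\cH(\cF_N)$ such that $\Phi(C^*\cF)\,C_0(N)$ spans a dense subspace.
\end{enumerate}
\end{thmx}

One would like a single groupoid which is both Hausdorff and Lie. Such a groupoid need not exist, even for analytic foliations.

\begin{thmx}\label{thm:C}
\begin{enumerate}
\item A Hausdorff Lie desingularisation exists if $\cF$ is real analytic with leaves of dimension at most $1$. It also exists if $\cF$ is induced by an algebraic action of a real linear algebraic group on a smooth real variety.
\item For every $d\geq2$, there is a real analytic foliation on a compact manifold of dimension $d+2$, with regular leaves of dimension $d$, which has no Hausdorff Lie desingularisation. For $d=2$ it is induced by an analytic action of $\R^2$.
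\item There is a singular foliation on $\R^2$ which has no Lie desingularisation, Hausdorff or not.
\end{enumerate}
\end{thmx}

Theorems \ref{thm:B} and \ref{thm:C}.3 answer the first question of Debord and Skandalis: the procedure is possible and canonical for locally analytic foliations, and impossible in general. Theorems \ref{thm:A}.4 and \ref{thm:B}.4 answer the second only in part, since we do not determine the kernel of $\Phi$ in the maximal $C^*$-algebra.

Several ideas used here come from earlier work. Taking cosets of limits of isotropy groups, controlling them by a lower bound on periods, and integrating along them, is the method of \cite{Moh21}, where the groups are connected. For other coset groupoids see \cite{BHY,Hum26}. Timmermann \cite{Tim11} used the Fell topology to attach a Hausdorff topological groupoid to a locally compact, locally Hausdorff one. For \'etale groupoids, Brix, Gonzales, Hume and Li \cite{BGHL25} relate the closure of the generic points in Timmermann's groupoid to the essential $C^*$-algebra. Our $\cG$ is the analogue of that closure, formed directly from $\cH$. What Theorem \ref{thm:A} adds is the smooth structure, the universal property and the norm formula for arbitrary singular foliations. Theorem \ref{thm:B} rests on canonical resolution of singularities. The invariance of such resolutions under analytic foliations is known, see \cite{Bel12,ABTW25}, and we extend it to smooth changes of charts. Integrable algebroids without Hausdorff integration are also known \cite{dHL20}. The point of Theorem \ref{thm:C}.2 is that the obstruction survives every smooth modification of the base.

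\paragraph{Applications.} Results which require a Hausdorff groupoid with a Haar system can now be used for any singular foliation. For example, $\cG$ satisfies the Baum--Connes conjecture whenever it is amenable \cite{Tu99}. If $L\subseteq M_0$ is a dense leaf, then $\pi^{-1}(L)$ is a dense orbit of $\cG$, so $C^*_r\cG$ acts faithfully on $L^2(L)$. The representation of $C^*\cF$ on any $s$-fibre of $\cG$, including those over singular points, is then weakly contained in $\lambda_L$.

\paragraph{Structure of the article.} Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:haus}, \ref{sec:lie} and \ref{sec:both} respectively. The counterexamples in Section \ref{sec:obstr} only need the first paragraph of Section \ref{sec:univ}.

\section{Hausdorff blow-up of singular foliations}\label{sec:haus}

Manifolds are second countable and, except for spaces of arrows, Hausdorff. The dimension of the fibres of a continuous family is only required to be locally constant. We write $\exp_X$ for the flow of $X$ at time $1$, and $t\cdot X=\sum_i t_iX_i$ for a family $X_1,\dots,X_k$ and $t\in\R^k$. The open ball of radius $\delta$ around $0\in\R^k$ is denoted by $B_\delta$.

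\subsection{Holonomy groupoid}\label{sec:hol}

We recall what we need from \cite[Sections 1--3]{AS09}. The flows of elements of $\cF$ preserve $\cF$. A bi-submersion is a manifold $U$ with submersions $r,s:U\to M$ such that
$$s^{-1}(\cF)=r^{-1}(\cF)=\Gamma_c(\ker ds)+\Gamma_c(\ker dr).$$
In particular every $X\in\cF$ is locally $r$-related to a section of $\ker ds$. Every point of $M$ has an open neighbourhood $O$, on which $\cF$ is generated by some $X_1,\dots,X_k\in\cF$, such that
\begin{equation}\label{eqn:W}
W=O\times B_\epsilon,\qquad s(y,t)=y,\qquad r(y,t)=E_y(t):=\exp_{t\cdot X}(y)
\end{equation}
is a bi-submersion for $\epsilon$ small. Fix countably many such $W$, with the sets $O$ covering $M$. Let $\cU$ be the family of finite products of them and their inverses. Each $U\in\cU$ can be identified with an open subset of some $M\times\R^l$ in such a way that
\begin{equation}\label{eqn:word}
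s(y,t)=y,\qquad r(y,t)=\varphi_t(y),
\end{equation}
where $\varphi_t$ is a product of time one flows of elements of $\cF$ which depend linearly on $t$.

A local morphism is a locally defined smooth map $f:U\to U'$ commuting with $r$ and $s$. Being related by a local morphism is an equivalence relation on $\bigsqcup_{U\in\cU}U$, and $\cH$ is the quotient. It is a topological groupoid with connected $s$-fibres. The quotient map $q$ is open, since local morphisms are continuous. Hence $\cH$ is second countable, $s:\cH\to M$ is open, and
\begin{equation}\label{eqn:lift}
\text{if }\gamma_n\to q(u),\text{ then }\gamma_n=q(u_n)\text{ for $n$ large, with }u_n\to u.
\end{equation}
Over $M_{\reg}$, $\cH$ is the usual holonomy groupoid. So an arrow with source in $M_0$ is determined by its source and range. If $\cF$ is locally free, then $\cH$ is the Lie groupoid of \cite{Deb01}, whose Lie algebroid has $\cF$ as module of compactly supported sections. In that case
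\begin{equation}\label{eqn:debord}
\text{a smooth local section of }s:\cH\to M\text{ along which }r=s\text{ consists of units.}
\end{equation}

\subsection{Blow-up groupoid}

A sequence of closed sets $A_n\subseteq\cH$ converges to a closed set $A$ if
\begin{itemize}
\item every $a\in A$ is a limit of a sequence $a_n\in A_n$, defined for $n$ large;
\item every limit of a sequence $a_{n_i}\in A_{n_i}$, with $n_i\to\infty$, belongs to $A$.
\end{itemize}
For closed subsets of the manifold $\bigsqcup U$, these conditions describe convergence in the Fell topology, which is compact and metrizable \cite{Fel62}. By \eqref{eqn:lift}, a limit of $q$-saturated sets is saturated, and $A_n\to A$ if and only if $q^{-1}(A_n)\to q^{-1}(A)$. So the closed subsets of $\cH$ form a compact metrizable space.

If $s(\gamma)\in M_0$, then $\{\gamma\}=\cH_{s(\gamma)}^{r(\gamma)}$ is closed. We define
$$\cG=\overline{\big\{\{\gamma\}:s(\gamma)\in M_0\big\}}\setminus\{\emptyset\},\qquad \cB=\overline{\big\{\{x\}:x\in M_0\big\}}\setminus\{\emptyset\}.$$
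Both are separable, metrizable and locally compact. Since $M$ is Hausdorff, $r$ and $s$ are constant on each $A\in\cG$. Let $j(A)\in M$ be the value of $r$ on $A$, and let $\pi=j_{|\cB}$. These maps are continuous.

\begin{prop}\label{prop:groupoid}
\begin{enumerate}
\item Each $K\in\cB$ is a subgroup of the isotropy group of $\cH$ at $\pi(K)$. One has $\cG=\{\gamma K:K\in\cB,\ s(\gamma)=\pi(K)\}$, and $(\gamma,K)\mapsto\gamma K$ is continuous.
\item The product and inverse of subsets make $\cG\rightrightarrows\cB$ a topological groupoid, with $s(\gamma K)=K$ and $r(\gamma K)=\gamma K\gamma^{-1}$.
\item The map $\pi$ is proper and surjective, and $\pi^{-1}(x)=\{\{x\}\}$ for $x\in M_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue as in \cite{Tim11}. If $\gamma_n\to\gamma$ and $A_n\to A$ with $A_n\subseteq r^{-1}(s(\gamma_n))$, then
\begin{equation}\label{eqn:transl}
\gamma_nA_n\to\gamma A.
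\end{equation}
Indeed $a_n\to a$ implies $\gamma_na_n\to\gamma a$, and $\gamma_{n_i}a_{n_i}\to b$ implies $a_{n_i}\to\gamma^{-1}b$. The same holds for right translations.

Let $K=\lim\{x_n\}\in\cB$. Then $x_n\to\pi(K)$ in $M$, so $K$ contains the unit $\pi(K)$. If $h\in K$, then $x_n\to h$, and \eqref{eqn:transl} gives $hK=K$. Hence $K$ is a group. If $s(\gamma)=\pi(K)$, we can choose $\gamma_n\to\gamma$ with $s(\gamma_n)=x_n$, and then $\gamma K=\lim\{\gamma_n\}\in\cG$. Conversely, let $A=\lim\{\gamma_n\}\in\cG$ and $a\in A$. Then $\gamma_n\to a$, so $a^{-1}A=\lim\{s(\gamma_n)\}$ and $Aa^{-1}=\lim\{r(\gamma_n)\}$ belong to $\cB$. This proves 1 and the algebraic part of 2.

Let $A_n\to A$ in $\cG$, and choose $a_n\in A_n$ converging to some $a\in A$. One has $s(A_n)=a_n^{-1}A_n$, $r(A_n)=A_na_n^{-1}$ and $A_nA_n'=a_nA_n'$ for composable pairs. So these operations are continuous by \eqref{eqn:transl}. Continuity of the inverse is clear.

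If $\pi(K_n)\to x$, then every accumulation point of $(K_n)$ contains the unit $x$, so it is not empty. Hence $\pi$ is proper. Its image is closed and contains $M_0$, so it is $M$. The last assertion follows from 1.
\end{proof}

This gives Theorem \ref{thm:A}.1.

\subsection{Longitudinal smoothness}

Fix $x\in M$ and one of the bi-submersions \eqref{eqn:W} with $x\in O$. For $y\in O$, let
$$V_y=\{v\in\R^k:(v\cdot X)(y)=0\}.$$
The estimates in the next lemma are uniform in $y$, although the dimension of $V_y$ jumps. Part 2 is the lower bound on periods \cite{Yor69} used in \cite{Deb13,Moh21}. For related uniform charts see \cite{Str11}.

\begin{lem}\label{lem:uniform}
There is a neighbourhood $O'$ of $x$ and $\eta>0$ such that the following holds for $y\in O'$ and $t,t'\in B_\eta$.
\begin{enumerate}
\item There are smooth maps $C,D:O'\times B_\eta\to GL_k(\R)$, equal to the identity when $t=0$, with
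$$\ker d_tE_y=C(y,t)V_y,\qquad d_tE_y\big(D(y,t)v\big)=(v\cdot X)(E_y(t)),\quad v\in\R^k.$$
\item If $E_y(t)=y$, then $t\in V_y$.
\item If $E_y(t)=E_y(t')$, then $\dist(t'-t,V_y)\leq\frac14|t'-t|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi_\tau$ be the flow of $t\cdot X$, and define $\rho_\tau:\R^k\to T_yM$ by $\rho_\tau(v)=(\phi_\tau^*(v\cdot X))(y)$. Write $[X_i,X_j]=\sum_lf_{ij}^lX_l$ on $O$. Then $\frac{d}{d\tau}\rho_\tau=\rho_\tau b_\tau$, where $b_\tau$ is the matrix with $(l,j)$ entry $\sum_it_if_{ij}^l(\phi_\tau(y))$. Hence $\rho_\tau=\rho_0m_\tau$, where $\frac{d}{d\tau}m_\tau=m_\tau b_\tau$ and $m_0=1$. Let $\bar m=\int_0^1m_\tau\,d\tau$. These matrices are smooth in $(y,t)$ and equal to $1$ when $t=0$. By Duhamel's formula,
$$d_tE_y=d_y\phi_1\circ\int_0^1\rho_\tau\,d\tau=d_y\phi_1\circ\rho_0\circ\bar m.$$
Since $\ker\rho_0=V_y$, part 1 holds with $C=\bar m^{-1}$ and $D=\bar m^{-1}m_1$.

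In coordinates around $x$, one has $E_y(t)-y=\big(\int_0^1d_y\phi_\tau\,d\tau\big)(t\cdot X)(y)$. The matrix is invertible for $t$ small, which gives 2.

For 3, let $(y,t,t')$ be close to $(x,0,0)$. By the implicit function theorem, there is a small $w\in\R^k$ such that the solution of $\xi'=D(y,\xi)w$, $\xi(0)=t$, satisfies $\xi(1)=t'$. By part 1, $E_y\circ\xi$ is an integral curve of $w\cdot X$. Its endpoints agree, so it is constant by part 2 applied at the point $E_y(t)$. Hence $C(y,t)^{-1}D(y,t)w\in V_y$. On the other hand $t'-t=\bar Dw$, where $\bar D=\int_0^1D(y,\xi(\tau))\,d\tau$. Therefore
$$C(y,t)^{-1}D(y,t)\bar D^{-1}(t'-t)\in V_y.$$
This matrix tends to the identity as $(y,t,t')\to(x,0,0)$, so 3 holds after reducing $O'$ and $\eta$.
\end{proof}

We take $O'$ open and $O'\times B_\eta\subseteq W$. Let $\mathrm{Grass}(\R^k)$ be the disjoint union of the Grassmannians of $\R^k$.

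\begin{lem}\label{lem:VK}
The map $\{y\}\mapsto V_y$, for $y\in M_0\cap O'$, extends to a continuous map $K\mapsto V_K$ from $\pi^{-1}(O')$ to $\mathrm{Grass}(\R^k)$. One has $V_K\subseteq V_{\pi(K)}$.
\end{lem}

\begin{proof}
Suppose $\{y_n\}\to K$ and $V_{y_n}\to V$, and let $y=\pi(K)$. Clearly $V\subseteq V_y$. We claim that
$$V\cap B_\eta=\{t\in B_\eta:q(y,t)\in K\}.$$
If $t\in V\cap B_\eta$, choose $t_n\in V_{y_n}$ with $t_n\to t$. Since $y_n\in M_0$, $q(y_n,t_n)$ is the unit $y_n$, so $q(y,t)\in K$. Conversely, if $q(y,t)\in K$, then \eqref{eqn:lift} gives $t_n\to t$ with $q(y_n,t_n)=y_n$. By Lemma \ref{lem:uniform}.2, $t_n\in V_{y_n}$, so $t\in V$.

Thus $V$ depends only on $K$. By compactness of $\mathrm{Grass}(\R^k)$, our densely defined map has a limit at every $K$, and so it extends continuously.
\end{proof}

Over $O'$, Mohsen's space $\blup(\cF)$ is the closure of $\{(V_y,y):y\in M_{\reg}\cap O'\}$ in $\mathrm{Grass}(\R^k)\times O'$, and the fibre of $T\cF$ at $(V,y)$ is $\R^k/V$, see \cite{Moh21,Lou25}. By density of $M_0$, the maps $K\mapsto(V_K,\pi(K))$ glue to a continuous map $\cB\to\blup(\cF)$. It is proper with dense image, hence surjective.

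\begin{theorem}\label{thm:chart}
Let $K_0\in\pi^{-1}(x)$, $S=V_{K_0}^\perp$ and $S_\delta=S\cap B_\delta$. For a small open neighbourhood $\Omega$ of $K_0$ and small $\delta>0$, the map
$$\psi:\Omega\times S_\delta\to\cG,\qquad\psi(K,\sigma)=q(\pi(K),\sigma)K$$
has the following properties.
\begin{enumerate}
\item It is an open embedding.
\item Every $X\in\cF$ is $(j\circ\psi)$-related to a $C^{\infty,0}$ vector field tangent to $S_\delta$, and these vector fields span $S$ at each point.
\item If $\pi(K)\in M_0$, then $\sigma\mapsto j(\psi(K,\sigma))$ is an injective immersion.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\Omega\subseteq\pi^{-1}(O')$ and $\delta<\eta$ such that for $K\in\Omega$, $t\in B_\delta$ and $\sigma\in S$,
\begin{equation}\label{eqn:transv}
\dist(\sigma,V_K)\geq\tfrac12|\sigma|,\qquad S\oplus C(\pi(K),t)V_K=\R^k.
\end{equation}
Let $e(K,t)=q(\pi(K),t)K$ for all $t\in B_\delta$. This is a continuous extension of $\psi$, and $s(e(K,t))=K$. Below, $y=\pi(K)$.

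\emph{Injectivity.} Suppose $\psi(K,\sigma)=\psi(K,\sigma')$, and let $\{y_n\}\to K$ with $y_n\in M_0$. Then $\{q(y_n,\sigma)\}$ converges to $\psi(K,\sigma)$, which contains $q(y,\sigma')$. By \eqref{eqn:lift}, $q(y_n,\sigma)=q(y_n,t_n)$ with $t_n\to\sigma'$. Lemma \ref{lem:uniform}.3 gives in the limit $\dist(\sigma'-\sigma,V_K)\leq\frac14|\sigma'-\sigma|$. By \eqref{eqn:transv}, $\sigma=\sigma'$.

\emph{Openness.} If $v\in V_K$, then $e(K,\cdot)$ is constant along the integral curves of the vector field $t\mapsto C(y,t)v$ on $B_\delta$. When $y\in M_0$ this follows from Lemma \ref{lem:uniform}.1, because $e(K,t)$ is then determined by $E_y(t)$. The general case follows by continuity, using Lemma \ref{lem:VK} and the fact that $\cG$ is Hausdorff.

Now let $A_n\to\psi(K,\sigma)$. By \eqref{eqn:lift}, $A_n=e(K_n,t_n)$ for $n$ large, with $(K_n,t_n)\to(K,\sigma)$. Let $P_V$ be the orthogonal projection onto $V$. For $(y',V,t)$ near $(y,V_K,\sigma)$ and small $v\in V_K$, consider the class in $\R^k/S$ of the point reached from $t$ at time $1$ by the flow of $C(y',\cdot)P_Vv$. At the base point and $v=0$, this class is zero, and its derivative in $v$ is invertible by \eqref{eqn:transv}. By the implicit function theorem, for $n$ large one of these flows, with $(y',V)=(\pi(K_n),V_{K_n})$, carries $t_n$ to a point $\sigma_n\in S$, and $\sigma_n\to\sigma$. Hence $A_n=\psi(K_n,\sigma_n)$, and $\psi$ is open.

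\emph{Vector fields.} One has $j(\psi(K,\sigma))=E_y(\sigma)$. Write $X=\sum f_iX_i$ on $O$ and $f=(f_1,\dots,f_k)$. Project $D(y,\sigma)f(E_y(\sigma))$ onto $S$ along $C(y,\sigma)V_K$. The result is a smooth function of $(y,V_K,\sigma)$, hence a $C^{\infty,0}$ vector field. It is related to $X$ by Lemma \ref{lem:uniform}.1, since $V_K\subseteq V_y$. These vector fields span $S$ because $D$ is invertible.

Finally, let $y\in M_0$. Then $V_K=V_y$, so $E_y$ is an immersion on $S_\delta$ by \eqref{eqn:transv}. It is injective there by part 1.
\end{proof}

\subsection{Continuous family groupoid}

An \emph{$\cF$-family} is a continuous family of manifolds $P$ with a $C^{\infty,0}$ map $j:P\to M$ such that every $X\in\cF$ has a lift, and the lifts span the tangent spaces of the fibres. Here a lift is a $C^{\infty,0}$ vector field tangent to the fibres and $j$-related to $X$.

\begin{lem}\label{lem:rigid}
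Let $(P,j)$ and $(P',j')$ be $\cF$-families. Let $f:P\to P'$ be a continuous map which sends fibres into fibres and satisfies $j'\circ f=j$. Suppose that for a dense set of $a\in P$, the map $j'$ is injective on the fibre through $f(a)$. Then $f$ is $C^{\infty,0}$, and it relates any two lifts $\xi,\xi'$ of the same $X\in\cF$.
\end{lem}

\begin{proof}
Let $a$ be near a given point $a_0$ and let $\tau$ be small. The points $f(\exp_{\tau\xi}(a))$ and $\exp_{\tau\xi'}(f(a))$ lie in one chart and one fibre of $P'$, and $j'$ maps both to $\exp_{\tau X}(j(a))$. They agree for a dense set of $a$, hence for all $a$. So $f$ intertwines the flows of $\xi$ and $\xi'$.

Choose lifts $\xi_1,\dots,\xi_d$ which form a frame along the fibres near $a_0$, corresponding lifts $\xi_i'$ on $P'$, and a continuous local section $y\mapsto a(y)$ of $P$ through $a_0$. Then $(y,t)\mapsto\exp_{t\cdot\xi}(a(y))$ is a $C^{\infty,0}$ chart of $P$. In this chart $f$ equals $\exp_{t\cdot\xi'}(f(a(y)))$, which is $C^{\infty,0}$.
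\end{proof}

\begin{theorem}
The groupoid $\cG$ is a desingularisation of $\cF$, and its Lie algebroid is the pullback of $T\cF$.
\end{theorem}

\begin{proof}
Let $\gamma K_0\in\cG$, and write $\gamma=q(x,t^0)$ with $(x,t^0)\in U$ as in \eqref{eqn:word}. The map $A\mapsto q(j(A),t^0)A$ is a homeomorphism from a neighbourhood of $K_0$ onto a neighbourhood of $\gamma K_0$. It preserves $s$ and changes $j$ into $\varphi_{t^0}\circ j$. As $\varphi_{t^0}$ preserves $\cF$, composing with $\psi$ gives a chart around $\gamma K_0$ with the three properties of Theorem \ref{thm:chart}.

The domain of each chart is an $\cF$-family, and the fibres over $\pi^{-1}(M_0)$ are dense in it. By Lemma \ref{lem:rigid}, the changes of charts are $C^{\infty,0}$ and the lifts of each $X\in\cF$ glue. So $s:\cG\to\cB$ is an $\cF$-family, which is (D1). Condition (D2) holds with $Y_0=\pi^{-1}(M_0)$. The $s$-fibres are connected, being continuous images of those of $\cH$.

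We transport the smooth structure to the $r$-fibres by the inverse. The composable pairs $(A,A')$, fibred over $A'\in\cG$ and equipped with the map $j(A)$, form an $\cF$-family. Since $j(AA')=j(A)$, the product is $C^{\infty,0}$ by Lemma \ref{lem:rigid}. Hence $\cG$ is a continuous family groupoid in the sense of \cite{Pat00}.

At a unit $K$, the map $v\mapsto(v\cdot X)^{\cG}(K)$ is the projection of $\R^k$ onto $S$ along $V_K$. It identifies the fibre of the Lie algebroid with $\R^k/V_K$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.2.

\subsection{Universal property}\label{sec:univ}

Let $G\rightrightarrows Y$ be any desingularisation. As $s$ is open, $s^{-1}(Y_0)$ is dense in $G$. On this set, a vector tangent to an $s$-fibre is determined by its image under $dj$. It follows by continuity that $X^G$ is unique and right invariant, that $X\mapsto X^G$ is linear and preserves brackets, and that $(fX)^G=(f\circ j)X^G$. In particular $X^G$ comes from a section of the Lie algebroid supported in the compact set $p^{-1}(\supp X)$, so it is complete. For $y\in Y_0$, the map $j$ is therefore a diffeomorphism from $G_y$ onto the leaf of $p(y)$.

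\begin{lem}\label{lem:Q}
If $G$ is Hausdorff, there is a continuous surjection $Q:\cH\times_{s,p}Y\to G$ with
$$s(Q(\gamma,y))=y,\qquad j(Q(\gamma,y))=r(\gamma),\qquad Q(\gamma'\gamma,y)=Q\big(\gamma',r(Q(\gamma,y))\big)\,Q(\gamma,y).$$
For each $U\in\cU$, the map $Q_U(u,y)=Q(q(u),y)$ is $C^{\infty,0}$ and restricts to submersions $U_{p(y)}\to G_y$. In particular it is open.
\end{lem}

\begin{proof}
In \eqref{eqn:word}, replace each vector field $X$ in $\varphi_t$ by $X^G$, and call the result $\varphi_t^G$. Put $Q_U((p(y),t),y)=\varphi_t^G(y)$. This map is $C^{\infty,0}$ and $j\circ Q_U=r$. A local section of $\ker ds$ which is $r$-related to $X$ is $Q_U$-related to $X^G$ over $Y_0$, hence everywhere. By (D1), $Q_U$ is a submersion on each fibre.

If $f:U\to U'$ is a local morphism, then
\begin{equation}\label{eqn:Qf}
Q_{U'}(f(u),y)=Q_U(u,y).
\end{equation}
This holds for $y\in Y_0$ by (D2), and for all $y$ because $G$ is Hausdorff. So $Q$ is well defined. It is continuous because $q$ is open. The product formula follows from the right invariance of the flows. It shows that the image of $Q$ is an open subgroupoid containing the units. As the $s$-fibres are connected, the image is $G$.
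\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}.3]
For $g\in G$, consider the non-empty closed set
$$\Psi(g)=\{\gamma\in\cH_{p(s(g))}:Q(\gamma,s(g))=g\}.$$
Let $g_n\to g$. Since the maps $Q_U$ are open, each point of $\Psi(g)$ is a limit of points of $\Psi(g_n)$. Since $Q$ is continuous and $G$ is Hausdorff, each limit of points of $\Psi(g_{n_i})$ lies in $\Psi(g)$. So $\Psi$ is continuous. If $s(g)\in Y_0$, then $\Psi(g)$ consists of the unique arrow from $p(s(g))\in M_0$ to $j(g)$. By density, $\Psi$ takes values in $\cG$, it is a morphism commuting with $j$, and it is the only continuous one.

The map $\Psi:Y\to\cB$ is proper because $\pi\circ\Psi=p$. Its image contains $\pi^{-1}(M_0)$, so it is surjective. For $y\in Y$, the sets $\Psi(g)$ with $g\in G_y$ are cosets of $\Psi(y)$ and form a partition of $\cH_{p(y)}$. Hence $\Psi:G_y\to\cG_{\Psi(y)}$ is bijective. By Lemma \ref{lem:rigid} it is smooth and relates $X^G$ to $X^{\cG}$. It is thus a bijective submersion, that is, a diffeomorphism.
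\end{proof}

In particular $Y_0=p^{-1}(M_0)$ when $G$ is Hausdorff.

\begin{rem}\label{rem:residual}
Let $h$ be a diffeomorphism of the circle which moves exactly the points of a small open arc. Let $\cF$ be the suspension, over a surface of genus $2$, of the group generated by $h$ and an irrational rotation. At an endpoint of the arc, the germ of $h$ belongs to the groups $K$ obtained as limits from outside the arc, and not to those obtained from inside. So $\pi$ fails to be injective over every point of a dense leaf. By Theorem \ref{thm:A}.3, no Hausdorff desingularisation of $\cF$ is injective over a non-empty open set.
\end{rem}

\subsection{Integration}\label{sec:int}

For $U\in\cU$, let $\Omega^{1/2}U=|\Lambda|^{1/2}\ker ds\otimes|\Lambda|^{1/2}\ker dr$, and define $\Omega^{1/2}G$ in the same way. The convolution algebra $\cA$ of \cite[Section 4]{AS09} is the quotient of $\bigoplus_U\Gamma_c(\Omega^{1/2}U)$ which identifies the push-forwards of a given section under submersive morphisms of bi-submersions. The product is the tensor product on $U\circ U'$, and the adjoint is complex conjugation on $U^{-1}$. The algebra $C^*\cF$ is the enveloping $C^*$-algebra of $\cA$ for an $L^1$-seminorm. This seminorm is induced by norms of the form
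$$\|f\|_1=\max\Big(\sup_x\int_{U_x}\rho^{-1}|f|,\ \sup_x\int_{U^x}\rho|f|\Big),$$
where $\rho$ is a positive section of $|\Lambda|^{-1/2}\ker ds\otimes|\Lambda|^{1/2}\ker dr$. The choice of $\rho$ plays no role below.

\begin{proof}[Proof of Theorem \ref{thm:A}.4]
Let $g\in G$ be an arrow from $y$ to $y'$, and let $P_g=\{u\in U_{p(y)}:Q_U(u,y)=g\}$. This is a fibre of the submersion $U_{p(y)}\to G_y$. By Lemma \ref{lem:Q} applied to $U^{-1}$, it is also a fibre of the submersion $U^{p(y')}\to G^{y'}$ given by $u\mapsto Q_{U^{-1}}(u,y')^{-1}$. The two submersions give an isomorphism
$$(\Omega^{1/2}U)_u\simeq|\Lambda|^1T_uP_g\otimes(\Omega^{1/2}G)_g,$$
which depends continuously on $(u,y)$. For $f\in\Gamma_c(\Omega^{1/2}U)$, put
$$\Phi(f)(g)=\int_{P_g}f.$$
Since $p$ is proper, the pullback of $f$ to $U\times_{s,p}Y$ has compact support. By a partition of unity, $\Phi(f)$ is a finite sum of continuous sections compactly supported in charts of $G$. By \eqref{eqn:Qf}, the product formula for $Q$ and Fubini's theorem, $\Phi$ is a well defined $*$-homomorphism on $\cA$.

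Let $F_s$ and $F_r$ be the integrals of $\rho^{-1}|f|$ and $\rho|f|$ along the manifolds $P_g$. They are densities along the $s$-fibres and the $r$-fibres of $G$ respectively, of mass at most $\|f\|_1$ on each fibre. By the Cauchy--Schwarz inequality, $|\Phi(f)|\leq F_s^{1/2}F_r^{1/2}$. Every representation of $C^*G$ can be disintegrated \cite{Ren87,MW08}. Applying the Cauchy--Schwarz inequality to the resulting integral formula for its coefficients gives
$$\|\Phi(f)\|_{C^*G}\leq\Big(\sup_y\int_{G_y}F_s\Big)^{1/2}\Big(\sup_y\int_{G^y}F_r\Big)^{1/2}\leq\|f\|_1.$$
So $\Phi$ extends to $C^*\cF$.

If $h\in C_0(Y)$, then $\Phi(f)h$ is the integral of $f(u)h(y)$ along the fibres of $Q_U$. Such products span a dense subspace of the compactly supported continuous sections on $U\times_{s,p}Y$, for the inductive limit topology. As the maps $Q_U$ are submersions on the fibres and their images cover $G$, the elements $\Phi(f)h$ span a dense subspace of $C^*G$.

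So far, we have used the Hausdorff property only through Lemma \ref{lem:Q}. Let $\lambda_y$ be the regular representation on $L^2(G_y)$. Because $G$ is Hausdorff, the spaces $L^2(G_y)$ form a continuous field on which $C^*G$ acts. So $y\mapsto\|\lambda_y(F)\|$ is lower semi-continuous for $F\in C^*G$, and the reduced norm of $F$ is the supremum over the dense set $Y_0=p^{-1}(M_0)$. For $y\in Y_0$, identify $G_y$ with the leaf $L$ of $p(y)$. The operator $\lambda_y(\Phi(f))$ then has kernel $(x',x)\mapsto\int_{U_x^{x'}}f$, so it equals $\lambda_L(f)$. The norm formula follows.
\end{proof}

\section{Smooth blow-up of locally analytic foliations}\label{sec:lie}

\subsection{Principalisation and smooth changes of charts}

Blow-ups in this section are real projective blow-ups. We use the following canonical form of Hironaka's theorem.

\begin{theorem}[{\cite[Theorem 1.10 and Section 13]{BM97}, \cite{Wlo09}}]\label{thm:princ}
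Let $\cJ$ be a coherent sheaf of ideals with non-zero stalks on a real analytic manifold, and let $Z_0$ be a relatively compact open subset. There is a finite sequence of blow-ups $Z_m\to\dots\to Z_0$ such that:
\begin{enumerate}
\item the centres $C_i\subseteq Z_i$ are closed analytic submanifolds lying over the zero set of $\cJ$;
\item the ideal $\cJ\cO_{Z_m}$ is locally principal;
\item every analytic isomorphism between open subsets of $Z_0$ which preserves $\cJ$ lifts to each $Z_i$ and preserves $C_i$.
\end{enumerate}
The sequence is compatible with restriction to open subsets, up to omitting blow-ups with empty centre.
\end{theorem}

We need part 3 for maps which are only smooth.

\begin{lem}\label{lem:smoothinv}
Let $\phi$ be a $C^\infty$ diffeomorphism between open subsets of $Z_0$. Suppose that at every point $x$, its Taylor series identifies the completed stalks $\widehat\cJ_{\phi(x)}$ and $\widehat\cJ_x$. Then $\phi$ lifts to a $C^\infty$ diffeomorphism $\phi_i$ between open subsets of each $Z_i$, and $\phi_i$ preserves $C_i$.
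\end{lem}

\begin{proof}
A diffeomorphism which preserves a submanifold lifts to the blow-up along it. So we may assume by induction that $\phi_0,\dots,\phi_i$ exist and that $\phi_l$ preserves $C_l$ for $l<i$. Let $a\in Z_i$ lie over a point $x$ of the domain of $\phi$. We must show that $a\in C_i$ if and only if $\phi_i(a)\in C_i$.

Let $f$ and $g$ be column vectors of generators of $\cJ_x$ and $\cJ_{\phi(x)}$. Consider the analytic equations
$$g\circ\psi=Af,\qquad f=A'\,(g\circ\psi)$$
in an unknown germ of map $\psi$ and unknown matrices $A,A'$. They have a formal solution in which $\psi$ is the Taylor series of $\phi$. By Artin's approximation theorem \cite[Theorem 1.2]{Art68}, for every $\nu\geq1$ they have an analytic solution in which $\psi$ has the same $\nu$-jet at $x$ as $\phi$. Such a $\psi$ is a local analytic isomorphism preserving $\cJ$. It therefore has lifts $\psi_l$ which preserve the centres. It remains to show that $\psi_i(a)=\phi_i(a)$ for $\nu$ large.

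Choose an analytic arc $\alpha_i$ in $Z_i$ with $\alpha_i(0)=a$, which does not lie over the zero set of $\cJ$. For $l<i$, its image $\alpha_l$ in $Z_l$ has a finite order of contact $e_l$ with $C_l$ at $0$, and so does $\phi_l\circ\alpha_l$. In the standard charts of a blow-up, the lift of an arc is obtained by dividing its coordinates normal to the centre by one of lowest order. Hence, if $\phi_l\circ\alpha_l$ and $\psi_l\circ\alpha_l$ have the same $\mu$-jet with $\mu>e_l$, then $\phi_{l+1}\circ\alpha_{l+1}$ and $\psi_{l+1}\circ\alpha_{l+1}$ have the same $(\mu-e_l)$-jet. For $\nu>\sum_{l<i}e_l$ we obtain $\psi_i(a)=\phi_i(a)$.
\end{proof}

\subsection{Blow-up space and Lie groupoid}

\paragraph{The ideal.} Consider a connected chart in which $\cF$ is generated by analytic vector fields $X_1,\dots,X_k$. They generate a coherent analytic sheaf $\cE$, of generic rank $d$ say. Let $\cJ$ be its first non-zero Fitting ideal. If
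$$\cO^l\xrightarrow{R}\cO^k\to\cE\to0$$
is a local presentation, then $\cJ$ is generated by the minors of $R$ of size $k-d$.

Let $\widehat\cF_x$ be the module of Taylor series at $x$ of elements of $\cF$. It is generated over the formal power series by $X_1,\dots,X_k$. Since completion is flat, $\widehat\cF_x$ is the completion of $\cE_x$. Fitting ideals commute with base change, so $\widehat\cJ_x$ is the first non-zero Fitting ideal of $\widehat\cF_x$. This has two consequences. Every $C^\infty$ diffeomorphism which preserves $\cF$ satisfies the hypothesis of Lemma \ref{lem:smoothinv}. Also, if $\cF$ is locally free near $x$, then $\widehat\cF_x$ has $d$ generators, so $\cJ_x=\cO_x$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Cover $M$ by countably many such charts $O_1,O_2,\dots$, each relatively compact in a larger one. Apply Theorem \ref{thm:princ} to $Z_0=O_1\sqcup\dots\sqcup O_n$. By Lemma \ref{lem:smoothinv}, the changes of charts lift to every stage and preserve the centres. The lifts satisfy the cocycle condition by density. So the sequence descends to a sequence of smooth blow-ups of $O_1\cup\dots\cup O_n$. By compatibility with restriction, the results for different $n$ glue to a proper surjection $p:N\to M$. It is a diffeomorphism over the set where $\cF$ is locally free, and $p^{-1}(M_{\reg})$ is dense in $N$. Applying Lemma \ref{lem:smoothinv} to a disjoint union of charts of two foliated manifolds gives part 2, and shows that $N$ does not depend on the charts.

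Let $X\in\cF$, and take $n$ so large that $O_1\cup\dots\cup O_n$ contains its support. The flow of $X$ preserves $\cF$, so it lifts to every stage and preserves the centres. If $X$ has a smooth lift to one stage, this lift is therefore tangent to the centre, and it lifts smoothly to the next stage. Thus the centres are unions of leaves of the lifted foliations, and $X$ has a lift $\tilde X$ to $N$. This proves part 1. The lifts generate a module $\cF_N$ which is closed under brackets.

We show that $\cF_N$ is locally free by a classical argument, cf.\ \cite{Lip69}. Near a point of $N$, the pullback of $\cJ$ is principal, so it is generated by the pullback of one of the minors of $R$. Call this minor $\Delta$, and suppose that it uses the rows $d+1,\dots,k$. Applying Cramer's rule to the corresponding $k-d$ relations, we get
$$\Delta X_i=\sum_{l\leq d}\Delta_{il}X_l,\qquad i>d,$$
where $\Delta_{il}\in\cJ$. On $N$, the function $\Delta\circ p$ divides $\Delta_{il}\circ p$ and is non-zero on a dense set. Hence $\tilde X_1,\dots,\tilde X_d$ generate $\cF_N$ near our point. They are linearly independent on a dense set, so they form a basis.

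By Section \ref{sec:hol}, $G=\cH(\cF_N)$ is a Lie groupoid. It satisfies (D1), with $X^G$ the right invariant vector field defined by $\tilde X$. It satisfies (D2) because $p$ identifies the two foliations over $M_{\reg}$. This proves part 3.

For part 4, note that the Hausdorff property entered the proof of Lemma \ref{lem:Q} only through \eqref{eqn:Qf}. The two sides of \eqref{eqn:Qf} are now smooth maps from an open subset of $U\times_{s,p}N$ to $G$. They have the same source, which is a submersion to $N$. They have the same range by density, as $N$ is Hausdorff. Restricting to local sections of this submersion and using \eqref{eqn:debord}, we see that they are equal. So Lemma \ref{lem:Q} holds for $G$, and Section \ref{sec:int} gives $\Phi$ and the density statement.
\end{proof}

If $\cF$ is real analytic, all the gluing maps are analytic, and so $\cF_N$ is real analytic.

\section{Hausdorff Lie groupoids}\label{sec:both}

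\subsection{Foliations of rank one}

The first assertion of Theorem \ref{thm:C}.1 follows by applying the next theorem to $\cF_N$. The components of $N$ on which $\cF_N=0$ are trivial.

\begin{theorem}
The holonomy groupoid of a real analytic, locally free foliation of rank one is Hausdorff.
\end{theorem}

\begin{proof}
It is enough to show that the set of units is closed. Let $\gamma\in\cH_x^x$ be a limit of units $y_n$, which we may take regular. If $x$ is regular, the holonomy of $\gamma$ is an analytic germ which equals the identity on open sets accumulating at $x$. So $\gamma$ is a unit.

Suppose that $x$ is singular. Let $X\in\cF$ be analytic near $x$ and generate $\cF$ there, and let $\phi_t$ be its flow. Then $X(x)=0$. The map $(y,t)\mapsto\exp_{tX^{\cH}}(y)$ is a local diffeomorphism near $\{x\}\times\R$, and it sends this line onto the connected group $\cH_x$. Let $(x,T)$ be a preimage of $\gamma$. In this chart, the units near $y_n$ form the graph of a function $\tau_n$, with
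$$\tau_n(y_n)\to T,\qquad\phi_{\tau_n(y)}(y)=y\quad\text{for $y$ near $y_n$.}$$
In analytic coordinates centred at $x$, put
$$F(y,t)=\phi_t(y)-y=P(y,t)X(y),\qquad P(y,t)=\int_0^td_y\phi_\sigma\,d\sigma.$$
Since $X(y_n)\neq0$, both $F$ and $\det P$ vanish on the graph of $\tau_n$ near $y_n$. Let $I$ be the ideal of analytic germs at $(x,T)$ generated by $\det P$ and the components of $F$. It contains no non-zero function of $y$ alone, since such a function would vanish near $y_n$ for $n$ large.

One has $P(y,t)/t\to1$ as $(y,t)\to(x,0)$. So the analytic function $\det P(x,\cdot)$ is not identically zero. By the Weierstrass preparation and division theorems, $I$ is generated by finitely many elements of $\R\{y\}[t]$, one of which is a Weierstrass polynomial in $t-T$. These polynomials are not coprime over the fraction field of $\R\{y\}$, for otherwise $I$ would contain a non-zero function of $y$. As $\R\{y\}$ is factorial, they have a common monic irreducible factor $w$ of positive degree. It is again a Weierstrass polynomial, and it divides the components of $F$.

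Suppose that $\deg w\geq2$. The discriminant of $w$ is not zero. So there are complex points $y$, arbitrarily close to $x$, such that $X(y)\neq0$ and $w(y,\cdot)$ has two distinct roots $t,t'$. These roots tend to $T$ as $y\to x$. For the holomorphic extension of the flow, $\phi_t(y)=\phi_{t'}(y)=y$, and hence $\phi_{t-t'}(y)=y$. Thus $P(y,t-t')X(y)=0$. This is impossible, because $P(y,t-t')/(t-t')$ is close to the identity.

Therefore $w=t-\tau(y)$, with $\tau(x)=T$ and $\phi_{\tau(y)}(y)=y$. Then $y\mapsto\exp_{\tau(y)X^{\cH}}(y)$ is a local section of $s$ through $\gamma$ along which $r=s$. By \eqref{eqn:debord}, $\gamma$ is a unit.
\end{proof}

\subsection{Algebraic actions}

We now prove the second assertion of Theorem \ref{thm:C}.1. The use of Hilbert schemes to complete families of subgroups is standard, see for example \cite{Bri03}.

\begin{prop}
Let $\mathbf G$ be a linear algebraic group acting on a smooth variety $\mathbf Z$, all defined over $\R$. The induced foliation of $M=\mathbf Z(\R)$ has a Hausdorff Lie desingularisation.
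\end{prop}

\begin{proof}
We may assume that $\mathbf G$ is connected and $\mathbf Z$ is irreducible. Embed $\mathbf G$ as a closed subgroup of $GL_m$. Let $\mathbf P$ be the projective completion of the space of $m\times m$ matrices, on which $\mathbf G$ acts by conjugation. Let $\mathbf S\subseteq\mathbf G\times\mathbf Z$ be the stabiliser group scheme. By generic flatness, its schematic closure in $\mathbf P\times\mathbf Z$ is flat over a dense open subset of $\mathbf Z$. The largest such subset $\mathbf Z_0$ is invariant. We get an equivariant morphism from $\mathbf Z_0$ to a projective Hilbert scheme of $\mathbf P$. Let $\mathbf N$ be an equivariant resolution of the closure of its graph, which is an isomorphism over the smooth locus \cite[Theorem 3.36 and Proposition 3.9.1]{Kol07}. Then $\mathbf N\to\mathbf Z$ is proper, equivariant, and an isomorphism over $\mathbf Z_0$.

Pull back the universal family to $\mathbf N$, and let $\mathbf S'$ be its intersection with $GL_m\times\mathbf N$. It agrees with $\mathbf S$ over $\mathbf Z_0$. Both $\mathbf S'$ and $\mathbf S'\times_{\mathbf N}\mathbf S'$ are flat over $\mathbf N$, so their restrictions to $\mathbf Z_0$ are schematically dense in them. It follows that $\mathbf S'$ is a closed subgroup scheme of $\mathbf G\times\mathbf N$, contained in the stabiliser and invariant under conjugation. Its fibres are smooth since the characteristic is zero. Hence $\mathbf S'\to\mathbf N$ is smooth.

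Let $N=\mathbf N(\R)$ and let $\Gamma$ be the identity component of $\mathbf G(\R)$. Then $\mathbf S'(\R)\cap(\Gamma\times N)$ is a normal bundle of groups in $\Gamma\ltimes N$. It is a closed submanifold, and its projection to $N$ is a submersion. By Godement's criterion, the quotient is a Hausdorff Lie groupoid. The right invariant vector fields of $\Gamma$ give (D1). The set $\mathbf Z_0(\R)$ is open and dense in both $N$ and $M$, and the $s$-fibres over it are the $\Gamma$-orbits. So the proper map $N\to M$ is surjective and (D2) holds.
\end{proof}

\subsection{Obstructions}\label{sec:obstr}

\begin{proof}[Proof of Theorem \ref{thm:C}.2]
Let $\Sigma=\T^2$ if $d=2$, and $\Sigma=S^d\subseteq\mathbb C^2\times\R^{d-3}$ if $d\geq3$. Let $R_1,R_2$ generate the standard action of $\R^2/\Z^2$ on $\Sigma$. Let $M=S^2\times\Sigma$, and let $(a,b,c)$ be the coordinates of $S^2\subseteq\R^3$. Define $\cF$ to be the module generated by
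$$X_1=R_1+bR_2\qquad\text{and}\qquad cZ,\quad Z\in\Gamma(T\Sigma).$$
It is a real analytic foliation. Its regular leaves are the copies of $\Sigma$ on which $c\neq0$, and they have no holonomy. The vector field $X_2=cR_2$ commutes with $X_1$. For $d=2$, these two vector fields generate $\cF$.

Suppose that $G\rightrightarrows Y$ is a Hausdorff Lie desingularisation. Then $Y$ is compact. We regard $b$ and $c$ as smooth functions on $Y$. We will show that every rational number $m/n\in(-1,1)$ is a critical value of $b$.

Fix $\sigma\in\Sigma$ at which $R_1,R_2$ are linearly independent, and complete them to a local frame $R_1,R_2,Z_3,\dots,Z_d$. Near $S^2\times\{\sigma\}$, the module $\cF$ is generated by the $d$ vector fields $X_1,X_2,cZ_3,\dots,cZ_d$. By (D2), all $s$-fibres of $G$ have dimension $d$. So by (D1), $X_2^G$ does not vanish at the units lying over $S^2\times\{\sigma\}$.

Put
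$$\Theta(t,y)=\exp_{nX_1^G+tX_2^G}(y),\qquad u(y)=\frac{m-nb(y)}{c(y)}\quad\text{for }c(y)\neq0.$$
On the leaf of $p(y)$ one has $nX_1+u(y)X_2=nR_1+mR_2$, whose flow at time $1$ is the identity. Hence
\begin{equation}\label{eqn:period}
\Theta(u(y),y)=y
\end{equation}
for $y\in Y_0$. Since $G$ is Hausdorff, \eqref{eqn:period} holds whenever $c(y)\neq0$.

Choose $y_i\in Y$ over points of $S^2\times\{\sigma\}$, with $b(y_i)=m/n$ and $0\neq c(y_i)\to0$. We may assume that $y_i$ converges to some $y_\infty$. As $u(y_i)=0$ and $G$ is Hausdorff, $\Theta(0,y_\infty)=y_\infty$. Let $h$ be a smooth function on a neighbourhood of $y_\infty$ in $G$ which vanishes on the units and satisfies $(X_2^Gh)(y_\infty)\neq0$. Since $X_1^G$ and $X_2^G$ commute, $\partial_t\Theta=X_2^G\circ\Theta$. By the implicit function theorem, the solutions of $h(\Theta(t,y))=0$ near $(0,y_\infty)$ form the graph $t=\tau(y)$ of a smooth function with $\tau(y_\infty)=0$.

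By \eqref{eqn:period}, $\tau=u$ on a neighbourhood of $y_i$ for $i$ large. There $nb+c\tau=m$, and so
$$n\,db+c\,d\tau+\tau\,dc=0\qquad\text{at }y_i.$$
Both $c$ and $\tau$ vanish at $y_\infty$. Letting $i\to\infty$, we get $db=0$ at $y_\infty$, and $b(y_\infty)=m/n$.

The set $b(\{db=0\})$ is compact and contains the rational points of $(-1,1)$. It therefore contains $[-1,1]$. This contradicts Sard's theorem, applied to each stratum if $Y$ has corners.
\end{proof}

\begin{rem}
For $d\geq3$, the word ``injective'' can be dropped from (D2) in this proof. Indeed, an immersion $j:G_y\to S^d$ which relates spanning families of complete vector fields is a covering, hence a diffeomorphism. So for these foliations, the Lie algebroid of $\cF_N$ has no Hausdorff integration at all, and this remains true after any finite sequence of further blow-ups along invariant submanifolds.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:C}.3]
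On $\R^2$ with coordinates $(x,z)$, let $\cF$ be generated by the commuting smooth vector fields
$$X_1=e^{-1/x^2}\cos(1/x)\,\partial_z,\qquad X_2=e^{-1/x^2}\sin(1/x)\,\partial_z.$$
Let $G\rightrightarrows Y$ be any desingularisation. We show that $Y$ is not locally connected. By (D2), the Lie algebroid of $G$ has rank one. Using cut-off functions, $X_1$ and $X_2$ define continuous sections of it, which span it by (D1). Their ratio is a continuous map $\kappa:Y\to\mathbb P^1(\R)$. It equals $[\cos(1/x):\sin(1/x)]$ wherever $x\circ p\neq0$.

Since $p$ is proper and surjective, some $y\in p^{-1}(0,0)$ is a limit of points at which $x\circ p>0$. The image under $x\circ p$ of any connected neighbourhood of $y$ contains an interval $(0,\epsilon)$. So $\kappa$ maps this neighbourhood onto $\mathbb P^1(\R)$. By continuity of $\kappa$, the point $y$ does not have arbitrarily small connected neighbourhoods.
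\end{proof}

\begin{thebibliography}{ABTW25}
\footnotesize
\bibitem[ABTW25]{ABTW25} D. Abramovich, A. Belotto da Silva, M. Temkin and J. W{\l}odarczyk. \emph{Principalization on logarithmically foliated orbifolds}. arXiv:2503.00926.
\bibitem[AS09]{AS09} I. Androulidakis and G. Skandalis. \emph{The holonomy groupoid of a singular foliation}. J. Reine Angew. Math. 626 (2009), 1--37.
\bibitem[Art68]{Art68} M. Artin. \emph{On the solutions of analytic equations}. Invent. Math. 5 (1968), 277--291.
\bibitem[Bel12]{Bel12} A. Belotto. \emph{Global resolution of singularities in $1$-dimensional foliated spaces}. arXiv:1211.2308.
\bibitem[BM97]{BM97} E. Bierstone and P. Milman. \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}. Invent. Math. 128 (1997), 207--302.
\bibitem[BHY]{BHY} J. Bradd, N. Higson and R. Yuncken. \emph{Lie groupoids, the Satake compactification and the tempered dual, I: The Satake groupoid}. Preprint.
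\bibitem[Bri03]{Bri03} M. Brion. \emph{Group completions via Hilbert schemes}. J. Algebraic Geom. 12 (2003), 605--626.
\bibitem[BGHL25]{BGHL25} K. A. Brix, J. Gonzales, J. B. Hume and X. Li. \emph{On Hausdorff covers for non-Hausdorff groupoids}. arXiv:2503.23203.
\bibitem[Deb01]{Deb01} C. Debord. \emph{Holonomy groupoids of singular foliations}. J. Differential Geom. 58 (2001), 467--500.
\bibitem[Deb13]{Deb13} C. Debord. \emph{Longitudinal smoothness of the holonomy groupoid}. C. R. Math. Acad. Sci. Paris 351 (2013), 613--616.
\bibitem[DS19]{DS19} C. Debord and G. Skandalis. \emph{Lie groupoids, pseudodifferential calculus and index theory}. arXiv:1907.05258.
\bibitem[dHL20]{dHL20} M. del Hoyo and D. L\'opez Garcia. \emph{On Hausdorff integrations of Lie algebroids}. arXiv:2003.14364.
\bibitem[EMT77]{EMT77} D. B. A. Epstein, K. C. Millett and D. Tischler. \emph{Leaves without holonomy}. J. London Math. Soc. (2) 16 (1977), 548--552.
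\bibitem[Fel62]{Fel62} J. M. G. Fell. \emph{A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space}. Proc. Amer. Math. Soc. 13 (1962), 472--476.
\bibitem[Hum26]{Hum26} J. B. Hume. \emph{Quasi-regular representations, algebraic covers, and singular ideals}. arXiv:2612.01690.
\bibitem[Kol07]{Kol07} J. Koll\'ar. \emph{Lectures on resolution of singularities}. Ann. of Math. Studies 166, Princeton University Press, 2007.
\bibitem[LLR24]{LLR24} C. Laurent-Gengoux, R. Louis and L. Ryvkin. \emph{An invitation to singular foliations}. arXiv:2407.14932.
\bibitem[Lip69]{Lip69} J. Lipman. \emph{On the Jacobian ideal of the module of differentials}. Proc. Amer. Math. Soc. 21 (1969), 422--426.
\bibitem[Lou25]{Lou25} R. Louis. \emph{On Nash resolution of (singular) Lie algebroids}. Math. Z. 311 (2025), no. 24.
\bibitem[Lou26]{Lou26} R. Louis. \emph{A series of Nash resolutions of a singular foliation}. J. Noncommut. Geom. 20 (2026), 745--785.
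\bibitem[Moh21]{Moh21} O. Mohsen. \emph{Blow-up groupoid of singular foliations}. arXiv:2105.05201.
\bibitem[MW08]{MW08} P. Muhly and D. Williams. \emph{Renault's equivalence theorem for groupoid crossed products}. NYJM Monographs 3, 2008.
\bibitem[Pat00]{Pat00} A. L. T. Paterson. \emph{Continuous family groupoids}. Homology Homotopy Appl. 2 (2000), 89--104.
\bibitem[Ren87]{Ren87} J. Renault. \emph{Repr\'esentation des produits crois\'es d'alg\`ebres de groupo\"ides}. J. Operator Theory 18 (1987), 67--97.
\bibitem[Str11]{Str11} B. Street. \emph{Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius}. Rev. Mat. Iberoam. 27 (2011), 645--732.
\bibitem[Tim11]{Tim11} T. Timmermann. \emph{The Fell compactification and non-Hausdorff groupoids}. Math. Z. 269 (2011), 1105--1111.
\bibitem[Tu99]{Tu99} J.-L. Tu. \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}. $K$-Theory 17 (1999), 215--264.
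\bibitem[W{\l}o09]{Wlo09} J. W{\l}odarczyk. \emph{Resolution of singularities of analytic spaces}. Proceedings of G\"okova Geometry-Topology Conference 2008 (2009), 31--63.
\bibitem[Yor69]{Yor69} J. A. Yorke. \emph{Periods of periodic solutions and the Lipschitz constant}. Proc. Amer. Math. Soc. 22 (1969), 509--512.
\end{thebibliography}
\end{document}
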